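\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[top=3.5cm,right=2.54cm,left=2.54cm]{geometry}
\usepackage{sectsty}

\sectionfont{\normalsize}
\subsectionfont{\normalsize}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mathsf{k}}}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\guich}{\mathcal{G}}
\newcommand{\ev}[1]{\varepsilon(#1)}
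\newcommand{\mt}{\mathbin{\otimes_{\mathrm{M}}}}
\newcommand{\uwk}{\mathbin{\bar{\otimes}}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\ppi}{\widetilde{\pi}}
\newcommand{\PP}{\widetilde{P}_0}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large Quantum random walks and dominated convergence}\\[1ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
A short proof is given of Belton's convergence theorem for quantum
random walks with particles in an arbitrary normal state, in its
strong, norm and completely bounded forms. On an exponential vector,
the embedded walk and the limit cocycle are the images of two explicit
square-integrable kernels under one bounded operator, and the theorem
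follows by dominated convergence. No earlier limit theorem for walks
is used, and neither is any estimate for quantum stochastic integrals.
\end{abstract}

\section{Introduction}

A quantum random walk models a system which meets the particles of an
infinite chain one after another, each for a time $\tau$. If the
interaction is suitably scaled then, as $\tau \to 0$, the walk
converges to a quantum stochastic cocycle. Results of this kind were
obtained for particles in a vector state by Attal and Pautrat
\cite{AtP06}, Sinha \cite{Sin06}, Sahu \cite{Sah05} and Belton
\cite{Blt10a}, for thermal particles by Attal and Joye \cite{AtJ07},
and for any faithful normal state by Belton \cite{Blt10b}. The theorem
for an arbitrary normal state is \cite[Theorem~4.5]{Blt12}. It is
given a new proof below, as Theorem~\ref{thm:main}.

The theorem concerns generators $\Phi_n$ on an operator space, with
step sizes $\tau_n \to 0$. It asserts that convergence of the rescaled
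generators forces the embedded walks $J^n$ to approach a cocycle $j$,
in the sense that
\begin{equation}\label{eqn:intro}
\sup_{t \in [0,T]} \bigl\| \bigl( J^n_t(a) - j_t(a) \bigr)
E_{\ev{f}} \bigr\| \to 0,
\end{equation}
where $E_{\ev{f}} : u \mapsto u \otimes \ev{f}$ and $\ev{f}$ is any
exponential vector. If the rescaled generators converge in norm, or in
completely bounded norm, then so do the maps of $a$
in~\eqref{eqn:intro}. No positivity or contractivity is assumed.

The proof in \cite{Blt12} is a reduction to the vector-state case,
\cite[Theorem~7.6]{Blt10a}, where all the analysis lies. That theorem
rests on the modified vacuum-adapted multiple integrals of
\cite{Blt08}: the walk is given a Wiener--It\^o expansion, the terms
are compared with multiple quantum stochastic integrals, and the
result is then transferred to identity-adapted processes. Das and
Lindsay \cite{DaL15} extended the scheme to sesquilinear cocycles with
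values in a Banach algebra. A much more elementary approach, by
semigroup decomposition and Euler's formula, was found by Belton,
Gnacik and Lindsay \cite{BGL18}. It is carried out for operator
cocycles, although they note that it adapts to mapping-valued walks.
It works with matrix elements between two exponential vectors of step
functions and aims at strong operator convergence, whereas
\eqref{eqn:intro} requires a norm estimate with an exponential vector
on one side only.

The proof here obtains that estimate from the following observation.
Let $\omega$ be the vector which represents the particle state, and
let $g$ take values orthogonal to $\omega$. Then the map
\[
W : \ev{g} \mapsto \ev{1_{[0,T)} \omega + g}
\]
is $e^{T/2}$ times an isometry. The matrix elements of the cocycle and
of the walk are both time-ordered integrals, and in each the
left-hand test function $g$ appears only through $W \ev{g}$.
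Consequently
\[
j_t(a) E_{\ev{f}} = W^* \kappa(a) \qquad \text{and} \qquad
J^n_t(a) E_{\ev{f}} = W^* \kappa^n(a)
\]
for explicit kernels $\kappa$ and $\kappa^n$, which are functions of a
finite set of times. The kernels converge almost everywhere and are
dominated by a product function, which gives all three forms of the
theorem at once. The bound $\|W\| = e^{T/2}$ takes the place of the
theory of multiple integrals, and neither a change of adaptedness nor
an approximation by step functions is needed. The passage to a general
state is then a single computation with two-by-two matrices.

Several ingredients are borrowed. The finite-set picture of Fock space
is Guichardet's \cite{Gui72}, and its use for solving quantum
stochastic differential equations goes back to Maassen \cite{Maa85}.
The operator $W^*$ is a Hilbert-space relative of the
pseudo-projection by which Belavkin \cite{Bel91} integrates out time
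variables. The expansion of a walk over sets of distinct time cells,
with the test function averaged on each cell, is taken from
\cite{Blt08,Blt10a}, which is the closest earlier work; the map
$\theta_+$ below reflects the link between the two kinds of
adaptedness used there. The idea of inverting the rescaling comes from
\cite{Blt10b,Blt12}. The contribution of this note is to combine these
by means of $W$. Apart from textbook analysis, the only results quoted
are those which define the objects in the theorem: the existence of
liftings and ampliations, of the toy-Fock-space embedding and of the
cocycle.

Section~\ref{sec:prelim} contains the definitions and two elementary
lemmas. The kernel representation is established in
Section~\ref{sec:vacuum}, together with convergence for a vector
state, and the general theorem is deduced in Section~\ref{sec:main}.

\subsection{Conventions and notation}

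Notation follows \cite{Blt12} where possible. Hilbert spaces are
complex and need not be separable, with inner products linear on the
right. Vector-valued integrals and $L^p$ spaces are those of Bochner.
The symbols $I$, $1_S$ and $\uwk$ denote an identity map, the
indicator function of $S$ and the ultraweak tensor product. For a
vector $x$, the operator $u \mapsto u \otimes x$ is written $E_x$, and
$E^x := E_x^*$. Empty products equal the identity.

\section{Walks and cocycles}\label{sec:prelim}

\subsection{Matrix spaces}

Throughout, $\V$ is a norm-closed subspace of $\B(\ini)$ for some
Hilbert space $\ini$, and $\HH$ is a non-zero Hilbert space.

\begin{definition}
The \emph{matrix space} $\V \mt \B(\HH)$ consists of those
$X \in \B(\ini \otimes \HH)$ with $E^x X E_y \in \V$ for all
$x, y \in \HH$. For a linear map $\phi : \V \to \U$ between concrete
operator spaces, let $\|\phi\|_{\HH\rb}$ equal $(\dim \HH) \|\phi\|$
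if $\HH$ is finite dimensional and $\|\phi\|_\cb$ otherwise; if this
is finite then $\phi$ is \emph{$\HH$ bounded}. Such a map has a unique
\emph{lifting} $\phi \mt I : \V \mt \B(\HH) \to \U \mt \B(\HH)$ with
$E^x (\phi \mt I)(X) E_y = \phi(E^x X E_y)$, and
\begin{equation}\label{eqn:lift}
\|\phi \mt I\| \le \|\phi\|_{\HH\rb}, \qquad
\|\phi \mt I\|_\cb \le \|\phi\|_\cb;
\end{equation}
see \cite{LiW01} and \cite[Theorem~2.5]{Blt10a}.
\end{definition}

\begin{definition}
An \emph{$\HH$ generator} is an $\HH$-bounded map
$\phi : \V \to \V \mt \B(\HH)$. Its \emph{quantum random walk} is the
sequence of maps $\phi^{(r)} : \V \to \V \mt \B(\HH^{\otimes r})$
given by $\phi^{(0)} := I$ and
$\phi^{(r+1)} := (\phi^{(r)} \mt I) \circ \phi$. With
$\phi^x_y := E^x \phi(\cdot) E_y \in \B(\V)$, induction shows that
\begin{equation}\label{eqn:walk}
E^{x_1 \otimes \cdots \otimes x_r} \phi^{(r)}(\cdot)
E_{y_1 \otimes \cdots \otimes y_r} =
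\phi^{x_1}_{y_1} \circ \cdots \circ \phi^{x_r}_{y_r}
\end{equation}
and, by \eqref{eqn:lift}, that
\begin{equation}\label{eqn:power}
\|\phi^{(r)}\|_{\HH\rb} \le \|\phi\|_{\HH\rb}^r \quad \text{and} \quad
\|\phi^{(r)}\|_\cb \le \|\phi\|_\cb^r \qquad \text{for all } r \ge 1.
\end{equation}
\end{definition}

The next definition lets three topologies be handled together.

\begin{definition}
There are three \emph{modes} of convergence for linear maps $\phi$
from $\V$ to the bounded operators between two Hilbert spaces. The
\emph{strong mode} has the seminorms $p(\phi) = \|\phi(a)\|$, where
$a \in \V$ and $\|a\| \le 1$. The \emph{norm mode} has
$p(\phi) = \|\phi\|$. The \emph{cb mode}, in which generators are
assumed to be completely bounded, has $p(\phi) = \|\phi\|_\cb$. A mode
is \emph{admissible} for $\HH$ if it is the cb mode or if
$\dim \HH < \infty$.

Each $p(\phi)$ is the supremum of $\| [\phi(a_{ij})] \|$ over a fixed
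set of square matrices $[a_{ij}]$ with entries in $\V$. In particular,
$p\bigl( X (\phi(\cdot) \otimes I) Y \bigr) \le \|X\| \, p(\phi) \, \|Y\|$
for bounded operators $X$ and $Y$.
\end{definition}

The following two facts are known
\cite[Lemmas~2.12 and~2.13]{Blt10a}, the second being due to Skalski.
Proofs are included for completeness.

\begin{lemma}\label{lem:cont}
Let $\phi_n$ and $\phi$ be $\HH$ generators with $\phi_n \to \phi$ in
a mode admissible for $\HH$. There exists $c \ge 1$ such that, for
every seminorm $p$ of that mode and every $r \ge 0$,
\[
p(\phi^{(r)}) \le c^r, \qquad \sup\nolimits_n p(\phi_n^{(r)}) \le c^r
\qquad \text{and} \qquad
\lim\nolimits_n p(\phi_n^{(r)} - \phi^{(r)}) = 0.
\]
\end{lemma}
\begin{proof}
The sequence $(\phi_n)$ is bounded, in cb norm for the cb mode and in
$\|\cdot\|_{\HH\rb}$ for the others; in the strong mode this is the
uniform boundedness principle. Hence \eqref{eqn:power} provides $c$.
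The limit follows by induction from \eqref{eqn:lift} and the identity
\[
\phi_n^{(r+1)} - \phi^{(r+1)} =
(\phi_n^{(r)} \mt I) \circ (\phi_n - \phi) +
\bigl( (\phi_n^{(r)} - \phi^{(r)}) \mt I \bigr) \circ \phi.
\]
(In the strong mode, the last term evaluated at $a$ is a matrix of
fixed finite size whose entries tend to zero.)
\end{proof}

\begin{lemma}\label{lem:skalski}
Let $\phi_n : \V \to \U$ be $\HH$ bounded, with $\phi_n \mt I \to 0$
strongly. Then $\phi_n \to 0$ strongly, and $\|\phi_n\|_\cb \to 0$ if
$\dim \HH = \infty$.
\end{lemma}
\begin{proof}
For the first claim, evaluate at $a \otimes I$. For the second, choose
mutually orthogonal finite-dimensional subspaces $\HH_n \subseteq \HH$
and contractions $X_n \in \V \otimes \B(\HH_n)$ with
$\|\phi_n\|_\cb \le 2 \| (\phi_n \otimes I)(X_n) \|$. The operator
$X := \bigoplus_n X_n$, extended by zero, lies in $\V \mt \B(\HH)$,
since $E^x X E_y = \sum_n E^x X_n E_y$ converges in norm. Compressing
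to $\HH_n$ gives
$\|\phi_n\|_\cb \le 2 \| (\phi_n \mt I)(X) \| \to 0$.
\end{proof}

\subsection{Embedded walks and quantum stochastic cocycles}

\begin{notation}
Let $\mmul = \C\omega \oplus \mul$ be a Hilbert space, where
$\|\omega\| = 1$, and put $\wh{x} := \omega + x$ for $x \in \mul$. Let
$\Delta$ be the orthogonal projection from $\ini \otimes \mmul$ onto
$\ini \otimes \mul$, and $\Delta^\perp := I - \Delta$. The Boson Fock
space $\fock$ over $L^2(\R_+; \mul)$ is the closed linear span of the
exponential vectors $\ev{f}$, for which
$\langle \ev{g}, \ev{f} \rangle = \exp \langle g, f \rangle$.

Given $\tau > 0$, the \emph{cells} are the intervals
$C_q := [q\tau, (q+1)\tau)$ for $q = 0, 1, \ldots$. Let
$t^\tau := \tau \lfloor t / \tau \rfloor$, and let $f^\tau$ be the
function which equals, on each cell, the mean of $f$ over that cell.
The maps $f \mapsto f^\tau$ are orthogonal projections on
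$L^2(\R_+; \mul)$. As $\tau \to 0$ they converge to the identity on
continuous functions of compact support, and so strongly.
\end{notation}

\begin{definition}
Let $D_\tau : \fock \to \bigotimes_{q \ge 0} \mmul$ be the co-isometry
\cite[Section~2]{Blt08} such that
\[
D_\tau \ev{f} =
\bigotimes\nolimits_{q \ge 0} \bigl( \omega + \tau^{1/2} f^\tau(q\tau) \bigr),
\]
where the infinite tensor product is stabilised by $\omega$. For a
$\mmul$ generator $\Phi$, the \emph{embedded walk} and the
\emph{modification} with step size $\tau$ are
\begin{align*}
J^{\Phi,\tau}_t(a) & := (I \otimes D_\tau)^*
\bigl( \Phi^{(\lfloor t/\tau \rfloor)}(a) \otimes I \bigr)
(I \otimes D_\tau) \\[1ex]
\text{and} \quad m(\Phi,\tau)(a) & :=
(\tau^{-1/2} \Delta^\perp + \Delta) (\Phi(a) - a \otimes I)
(\tau^{-1/2} \Delta^\perp + \Delta).
\end{align*}
\end{definition}

\begin{definition}
By a theorem of Lindsay and Wills \cite{LiW01}, each $\mmul$ generator
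$\psi$ determines a unique strongly regular adapted mapping process
$j^\psi$, its \emph{quantum stochastic cocycle}, such that
\begin{equation}\label{eqn:qsde}
\bigl\langle u \otimes \ev{g},
(j^\psi_t(a) - a \otimes I) \, v \otimes \ev{f} \bigr\rangle =
\int_0^t \bigl\langle u \otimes \ev{g},
j^\psi_s\bigl( \psi^{\wh{g(s)}}_{\wh{f(s)}}(a) \bigr) \,
v \otimes \ev{f} \bigr\rangle \std s
\end{equation}
for all $u, v \in \ini$, $f, g \in L^2(\R_+; \mul)$, $a \in \V$ and
$t \ge 0$. \emph{Strong regularity} means that
$j^\psi_t(\cdot) E_{\ev{f}}$ is a bounded linear map from $\V$ to
$\B(\ini; \ini \otimes \fock)$, with norm locally bounded in $t$. Only
this property and \eqref{eqn:qsde} will be used.
\end{definition}

\section{Kernels and convergence in the vacuum state}\label{sec:vacuum}

Fix $T \ge 0$ for the whole of this section.

\begin{notation}
Let $\Sigma_r$ be the collection of sets
$\sigma = \{ s_1 < \cdots < s_r \} \subseteq \R_+$, with Lebesgue
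measure, let $\Sigma_0 = \{\emptyset\}$ have mass one, and put
$\Sigma := \bigcup_{r \ge 0} \Sigma_r$. Then
\begin{equation}\label{eqn:exp}
\int_\Sigma \prod_{s \in \sigma} b(s) \std\sigma =
\exp \int_0^\infty b(s) \std s \qquad \text{for all } b \in L^1(\R_+).
\end{equation}
Let $\Sigma^\tau$ consist of those $\sigma$ with at most one point in
each cell. For $f \in L^2(\R_+; \mul)$ and $t \ge 0$, set
\[
f_t := 1_{[0,t)} \omega + f \in L^2(\R_+; \mmul) \qquad \text{and} \qquad
f_t^\otimes(\sigma) := f_t(s_1) \otimes \cdots \otimes f_t(s_r).
\]
By \eqref{eqn:exp},
$\langle g_T^\otimes, f_T^\otimes \rangle =
e^T \langle \ev{g}, \ev{f} \rangle$. Hence there is a bounded operator
\[
W : \ini \otimes \fock \to \guich :=
\bigoplus_{r \ge 0} L^2(\Sigma_r; \ini \otimes \mmul^{\otimes r}); \quad
u \otimes \ev{g} \mapsto u \otimes g_T^\otimes,
\]
and it is $e^{T/2}$ times an isometry.
\end{notation}

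\begin{definition}
A \emph{kernel} $\kappa$ assigns to each $\sigma \in \Sigma_r$, for
every $r$, a bounded linear map
$\kappa_\sigma : \V \to \B(\ini; \ini \otimes \mmul^{\otimes r})$, in
such a way that $\sigma \mapsto \kappa_\sigma$ is square integrable.
It is regarded as a map from $\V$ to $\B(\ini; \guich)$, with
$\kappa(a) u$ the function $\sigma \mapsto \kappa_\sigma(a) u$. For a
square matrix $[a_{ij}]$ over $\V$ and a column $u$ of vectors in
$\ini$,
$\| [\kappa(a_{ij})] u \|^2 =
\int_\Sigma \| [\kappa_\sigma(a_{ij})] u \|^2 \std\sigma$.
Therefore, in each of the three modes,
\begin{equation}\label{eqn:bound}
p\bigl( W^* \kappa(\cdot) \bigr)^2 \le
e^T \int_\Sigma p(\kappa_\sigma)^2 \std\sigma.
\end{equation}
Given a $\mmul$ generator $\theta$, let
$\theta_+(a) := \theta(a) + (a \otimes I) \Delta$, and define
\begin{equation}\label{eqn:kernel}
\kappa[\theta, t, f]_\sigma(a) :=
\bigl( \theta_+^{(l)}(a) \otimes I \bigr) E_{f_t^\otimes(\sigma)},
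\qquad \text{where } l := \#\bigl( \sigma \cap [0,t) \bigr).
\end{equation}
Here $I$ acts on the copies of $\mmul$ belonging to the points of
$\sigma$ in $[t, \infty)$. This is a kernel, by \eqref{eqn:power}
and~\eqref{eqn:exp}. (On each of countably many measurable pieces of
$\Sigma$, it is a continuous function of the values of $f$
on~$\sigma$. This settles all questions of measurability below.)
\end{definition}

\begin{proposition}\label{prp:kernel}
Let $\psi$ and $\Phi$ be $\mmul$ generators, $\tau > 0$,
$t \in [0,T]$ and $f \in L^2(\R_+; \mul)$. For all $a \in \V$,
\begin{align}
j^\psi_t(a) E_{\ev{f}} & = W^* \kappa[\psi, t, f](a)
\label{eqn:cocker} \\[1ex]
\text{and} \quad J^{\Phi,\tau}_t(a) E_{\ev{f}} & =
W^* \bigl( 1_{\Sigma^\tau} \,
\kappa[m(\Phi,\tau), t^\tau, f^\tau] \bigr)(a).
\label{eqn:walkker}
\end{align}
\end{proposition}
\begin{proof}
It is enough to check each identity after multiplying on the left by
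$E^{\ev{g}}$, for a fixed $g \in L^2(\R_+; \mul)$. If $\theta$ is a
$\mmul$ generator and $S \subseteq \Sigma$ is measurable then, by the
definition of $W$ and~\eqref{eqn:walk},
\begin{equation}\label{eqn:elements}
E^{\ev{g}} W^* \bigl( 1_S \, \kappa[\theta, t, f] \bigr)(\cdot) =
\int_S E^{g_T^\otimes(\sigma)} \kappa[\theta, t, f]_\sigma(\cdot) \std\sigma
= \int_S A(s_1) \circ \cdots \circ A(s_r) \std\sigma,
\end{equation}
where $A = A[\theta, t, f] \in L^1\bigl( \R_+; \B(\V) \bigr)$ is given by
\[
A(s) := 1_{[0,t)}(s) \, \theta^{\wh{g(s)}}_{\wh{f(s)}} +
\langle g(s), f(s) \rangle I.
\]

\emph{The cocycle.} Write $A[\psi, t, f] = B + b I$, where
$b(s) := \langle g(s), f(s) \rangle$. Substitute \eqref{eqn:qsde} into
itself repeatedly. By strong regularity, the remainder after $r$ steps
is at most a constant times $\|B\|_{L^1}^r / r!$, so
\[
E^{\ev{g}} j^\psi_t(\cdot) E_{\ev{f}} = e^{\langle g, f \rangle}
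\int_\Sigma B(s_1) \circ \cdots \circ B(s_r) \std\sigma
= \int_\Sigma (B + bI)(s_1) \circ \cdots \circ (B + bI)(s_r) \std\sigma.
\]
To see the second equality, expand the last integrand. The terms with
$l$ factors $B$ and $l'$ factors $b$ add up to an integral over
$\Sigma_l \times \Sigma_{l'}$, since the possible interleavings
partition this set up to a null set. Summing over $l'$ produces
$e^{\langle g, f \rangle}$, by \eqref{eqn:exp}. Comparison with
\eqref{eqn:elements} proves \eqref{eqn:cocker}.

\emph{The walk.} Let $\theta := m(\Phi,\tau)$,
$N := \lfloor t / \tau \rfloor$ and $A := A[\theta, t^\tau, f^\tau]$,
and put $x_q := \omega + \tau^{1/2} g^\tau(q\tau)$ and
$y_q := \omega + \tau^{1/2} f^\tau(q\tau)$. By \eqref{eqn:walk},
\[
E^{\ev{g}} J^{\Phi,\tau}_t(\cdot) E_{\ev{f}} =
\Phi^{x_0}_{y_0} \circ \cdots \circ \Phi^{x_{N-1}}_{y_{N-1}}
\prod_{q \ge N} \langle x_q, y_q \rangle.
\]
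Now $\Phi(a) = a \otimes I + R \, \theta(a) R$, where
$R := \tau^{1/2} \Delta^\perp + \Delta$, and
$R E_{y_q} = \tau^{1/2} E_{\wh{f^\tau(q\tau)}}$, with the same for
$x_q$ and $g$. Thus
\[
\Phi^{x_q}_{y_q} = \langle x_q, y_q \rangle I +
\tau \, \theta^{\wh{g^\tau(q\tau)}}_{\wh{f^\tau(q\tau)}}
\qquad \text{and} \qquad
\langle x_q, y_q \rangle =
1 + \tau \langle g^\tau(q\tau), f^\tau(q\tau) \rangle.
\]
As $f^\tau$ is constant on $C_q$ and $g^\tau(q\tau)$ is the mean of
$g$ there, the $q$th factor of the product equals $I + \int_{C_q} A$,
whether $q < N$ or $q \ge N$. Multiplying out, which is legitimate
because $A$ is integrable, gives
\[
E^{\ev{g}} J^{\Phi,\tau}_t(\cdot) E_{\ev{f}} =
\Bigl( I + \int_{C_0} A \Bigr) \circ
\Bigl( I + \int_{C_1} A \Bigr) \circ \cdots =
\int_{\Sigma^\tau} A(s_1) \circ \cdots \circ A(s_r) \std\sigma.
\]
Comparison with \eqref{eqn:elements} proves \eqref{eqn:walkker}.
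\end{proof}

\begin{theorem}\label{thm:vacuum}
Let $\Phi_n$ and $\psi$ be $\mmul$ generators, let $\tau_n > 0$ tend
to $0$, and suppose that $m(\Phi_n, \tau_n) \to \psi$ in a mode
admissible for $\mmul$. Then, for every seminorm $p$ of that mode and
every $f \in L^2(\R_+; \mul)$,
\[
\lim_{n \to \infty} \sup_{t \in [0,T]}
p\bigl( J^{\Phi_n,\tau_n}_t(\cdot) E_{\ev{f}} -
j^\psi_t(\cdot) E_{\ev{f}} \bigr) = 0.
\]
\end{theorem}
\begin{proof}
Suppose not. Along a subsequence, there are times $t_n \in [0,T]$ at
which the seminorm is bounded away from zero. Passing to a further
subsequence, assume that $t_n \to t$ and
$\sum_n \| f^{\tau_n} - f \|_{L^2} < \infty$. Then $f^{\tau_n} \to f$
almost everywhere, and $f$ and every $f^{\tau_n}$ are dominated by the
square-integrable function
$b(s) := \|f(s)\| + \sum_n \| f^{\tau_n}(s) - f(s) \|$. Let
$\theta_n := m(\Phi_n, \tau_n)$ and
\[
\kappa^n := 1_{\Sigma^{\tau_n}} \,
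\kappa[\theta_n, t_n^{\tau_n}, f^{\tau_n}] - \kappa[\psi, t_n, f].
\]
By Proposition~\ref{prp:kernel} and \eqref{eqn:bound}, a contradiction
follows once $\int_\Sigma p(\kappa^n_\sigma)^2 \std\sigma \to 0$.

Apply Lemma~\ref{lem:cont} to $(\theta_n)_+ \to \psi_+$. With the
constant $c$ given there,
\[
p(\kappa^n_\sigma) \le
2 \prod_{s \in \sigma} c \bigl( 1_{[0,T)}(s) + b(s) \bigr),
\]
and the right-hand side is square integrable, by \eqref{eqn:exp}.

For almost every $\sigma$, the time $t$ is not in $\sigma$ and
$f^{\tau_n} \to f$ at each point of $\sigma$. Fix such a set. For all
large $n$, it lies in $\Sigma^{\tau_n}$, and it meets
$[0, t_n^{\tau_n})$ and $[0, t_n)$ in the same $l$ points as it meets
$[0,t)$. By \eqref{eqn:kernel},
\[
\kappa^n_\sigma(a) =
\bigl( (\theta_n)_+^{(l)}(a) \otimes I \bigr) E_{z_n} -
\bigl( \psi_+^{(l)}(a) \otimes I \bigr) E_z,
\]
where $z_n := (f^{\tau_n})_t^\otimes(\sigma)$ converges to
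$z := f_t^\otimes(\sigma)$. Hence
\[
p(\kappa^n_\sigma) \le c^l \| z_n - z \| +
p\bigl( (\theta_n)_+^{(l)} - \psi_+^{(l)} \bigr) \|z\| \to 0,
\]
and the dominated convergence theorem completes the proof.
\end{proof}

\section{Convergence in an arbitrary normal state}\label{sec:main}

The setting is that of \cite[Sections~3 and~4]{Blt12}.

\begin{notation}
Let $\rho$ be a normal state on $\B(\KK)$. Write its density matrix as
$\sum_i \lambda_i |e_i\rangle\langle e_i|$, with the $e_i$ orthonormal
and each $\lambda_i > 0$, and let $P_0$ be the orthogonal projection
onto the closed linear span $\KK_0$ of the $e_i$. With ${}^\dagger$
denoting passage to the conjugate Hilbert space, the GNS
representation of $\rho$ is given by
\[
\mmul := \KK \otimes \KK_0^\dagger, \qquad \pi(X) := X \otimes I
\qquad \text{and} \qquad
\omega := \sum\nolimits_i \lambda_i^{1/2} e_i \otimes e_i^\dagger.
\]
Note that $\mmul$ is finite dimensional exactly when $\KK$ is.

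Fix a conditional expectation $d_0$ on $\B(\KK_0)$ which preserves the
restriction $\rho_0$ of $\rho$ to the corner
$\B(\KK_0) = P_0 \B(\KK) P_0$. It is normal: if $X_\alpha \uparrow X$
then $d_0(X) - \sup_\alpha d_0(X_\alpha)$ is positive and is
annihilated by the faithful state $\rho_0$. Thus
$d(X) := d_0(P_0 X P_0)$ defines a normal, completely positive
idempotent on $\B(\KK)$, and
\begin{equation}\label{eqn:state}
\langle \omega, \pi(X) \omega \rangle = \rho(X) = \rho\bigl( d(X) \bigr),
\qquad \pi(P_0^\perp) \omega = 0.
\end{equation}
Let
\[
\ppi := I \uwk \pi, \qquad \delta := I \uwk d, \qquad
\delta^\perp := I - \delta \qquad \text{and} \qquad
\PP := I_\ini \otimes P_0.
\]
The maps $\ppi$ and $\delta$ are normal and completely bounded, and
they send $\V \mt \B(\KK)$ into $\V \mt \B(\mmul)$ and into itself,
respectively. Indeed, each matrix element of $\ppi(X)$ or $\delta(X)$
is the slice of $X$ by a normal functional, and so is a norm limit of
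sums of operators $E^x X E_y$.
\end{notation}

\begin{definition}
For a $\KK$ generator $\Phi$ and $\tau > 0$, let
$\Phi'(a) := \Phi(a) - a \otimes I$ and
\begin{align}
m_\delta(\Phi,\tau)(a) & := \PP \,
(\tau^{-1} \delta + \tau^{-1/2} \delta^\perp)\bigl( \Phi'(a) \bigr) \PP
\nonumber \\
& \qquad + \tau^{-1/2}
\bigl( \PP \Phi(a) \PP^\perp + \PP^\perp \Phi(a) \PP \bigr)
+ \PP^\perp \Phi'(a) \PP^\perp. \label{eqn:modif}
\end{align}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.5]{Blt12}}]\label{thm:main}
Let $\Phi_n$ and $\Psi$ be $\KK$ generators, let $\tau_n > 0$ tend
to~$0$, and suppose that
$m_\delta(\Phi_n, \tau_n) \mt I_{\B(\KK)} \to \Psi \mt I_{\B(\KK)}$
strongly. The formula
\begin{align}
\psi(a) & := \Delta^\perp \ppi\bigl( \Psi(a) \bigr) \Delta^\perp +
\Delta^\perp (\ppi \circ \delta^\perp \circ \Psi)(a) \Delta \nonumber \\
& \qquad + \Delta (\ppi \circ \delta^\perp \circ \Psi)(a) \Delta^\perp +
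\Delta \ppi\bigl( \PP^\perp \Psi(a) \PP^\perp \bigr) \Delta
\label{eqn:psi}
\end{align}
defines a $\mmul$ generator, which is completely bounded if $\Psi$ is.
For $f \in L^2(\R_+; \mul)$ and $T \ge 0$, the differences
\[
e_{n,t} := J^{\ppi \circ \Phi_n, \tau_n}_t(\cdot) E_{\ev{f}} -
j^\psi_t(\cdot) E_{\ev{f}}
\]
behave as follows when $n \to \infty$.
\begin{itemize}
\item[\textup{(i)}] For every $a \in \V$,
$\sup_{t \in [0,T]} \| e_{n,t}(a) \| \to 0$.
\item[\textup{(ii)}] If
$\| m_\delta(\Phi_n, \tau_n) - \Psi \|_{\KK\rb} \to 0$ then
$\sup_{t \in [0,T]} \| e_{n,t} \|_{\mmul\rb} \to 0$.
\item[\textup{(iii)}] If $\Phi_n$ and $\Psi$ are completely bounded and
$\| m_\delta(\Phi_n, \tau_n) - \Psi \|_\cb \to 0$ then
$\sup_{t \in [0,T]} \| e_{n,t} \|_\cb \to 0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\gamma(M) := \PP^\perp M \PP^\perp$ and
$\eta := I - \delta - \gamma$. The idempotents $\delta$ and $\gamma$
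satisfy $\delta \circ \gamma = \gamma \circ \delta = 0$, so $\delta$,
$\eta$ and $\gamma$ are complementary idempotents. Since
$\delta(M) = \PP \delta(M) \PP$ and $a \otimes I$ commutes with $\PP$,
the definition \eqref{eqn:modif} says that
$m_\delta(\Phi,\tau) =
(\tau^{-1} \delta + \tau^{-1/2} \eta + \gamma) \circ \Phi'$.
Equivalently,
\begin{equation}\label{eqn:invert}
\Phi' = (\tau \delta + \tau^{1/2} \eta + \gamma) \circ m_\delta(\Phi,\tau).
\end{equation}

For $M \in \V \mt \B(\KK)$, write $X := \ppi(\delta(M))$,
$Y := \ppi(\eta(M))$ and $Z := \ppi(\gamma(M))$ as block matrices with
respect to $\mmul = \C\omega \oplus \mul$, using the indices $0$ and
$\times$. By \eqref{eqn:state}, the first row and column of $Z$
vanish, and $\ppi(M) = X + Y + Z$ has the same top-left entry as $X$.
Hence $Y^0_0 = 0$, and
\begin{align*}
L_\tau(M) & := (\tau^{-1/2} \Delta^\perp + \Delta)
(\tau X + \tau^{1/2} Y + Z) (\tau^{-1/2} \Delta^\perp + \Delta) \\[1ex]
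& \hphantom{:}=
\begin{bmatrix} X^0_0 & Y^0_\times \\[0.5ex]
Y^\times_0 & Z^\times_\times \end{bmatrix} + \tau^{1/2}
\begin{bmatrix} 0 & X^0_\times \\[0.5ex]
X^\times_0 & Y^\times_\times \end{bmatrix} + \tau
\begin{bmatrix} 0 & 0 \\[0.5ex] 0 & X^\times_\times \end{bmatrix}.
\end{align*}
Each of the three matrices is a completely bounded function of $M$,
independent of $\tau$ and with values in $\V \mt \B(\mmul)$. If
$L_0(M)$ denotes the first then $\| L_\tau - L_0 \|_\cb \to 0$ as
$\tau \to 0$.

As $\ppi(\delta^\perp(M)) = Y + Z$, the formula \eqref{eqn:psi} reads
$\psi = L_0 \circ \Psi$, which proves the claims about $\psi$. As
$\ppi$ is unital, \eqref{eqn:invert} gives
$m(\ppi \circ \Phi, \tau) = L_\tau \circ m_\delta(\Phi,\tau)$.
Therefore
\[
m(\ppi \circ \Phi_n, \tau_n) - \psi =
L_{\tau_n} \circ \bigl( m_\delta(\Phi_n, \tau_n) - \Psi \bigr) +
(L_{\tau_n} - L_0) \circ \Psi,
\]
and so $m(\ppi \circ \Phi_n, \tau_n) \to \psi$ in any mode in which
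$m_\delta(\Phi_n, \tau_n) \to \Psi$.

It remains to apply Theorem~\ref{thm:vacuum}. If $\dim \KK < \infty$
then every mode is admissible for $\mmul$, and (i), (ii) and (iii) are
given by the strong, norm and cb modes, respectively; the hypothesis
for (i) comes from Lemma~\ref{lem:skalski}. If $\dim \KK = \infty$
then the same lemma gives convergence in the cb mode, and this yields
all three conclusions.
\end{proof}

\begin{remark}
The argument does not use the strong convergence of $D_\tau^* D_\tau$
to the identity, because the kernels also account for the times
after~$t$. That fact is recovered from Theorem~\ref{thm:vacuum} by
taking $\V = \C$, $\Phi_n(a) = a \otimes I$ and $\psi = 0$.
\end{remark}

\end{document}
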